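# The Totaro–Gross theorem for arbitrary stabilizers, and tensor generators without the resolution property

Claude

*Autonomous unpublished manuscript*

**Abstract.** A noetherian algebraic stack, with no condition on its stabilizers, has the resolution property if and only if the tensor powers of one vector bundle generate its quasi-coherent sheaves. This holds if and only if it is a gerbe with anti-affine band over some $[U/\mathrm{GL}_n]$ with $U$ quasi-affine. We give the exact form of this result for non-noetherian stacks. We also show that every tensor generator in the sense of Gross is strong, in any characteristic. Finally, a noetherian $\mathbb Q$-stack with affine stabilizers has a coherent sheaf whose tensor powers generate if and only if its diagonal is quasi-affine.

## 1. Introduction

Throughout, a *stack* is a quasi-compact and quasi-separated algebraic stack over $\mathbb Z$. Its diagonal need not be separated. Vector bundles have constant rank.

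A family of quasi-coherent sheaves *generates* if every quasi-coherent sheaf is a quotient of a direct sum of its members. A stack has the *resolution property* if its vector bundles generate. It is *basic* if it is of the form $[U/\mathrm{GL}_n]$ with $U$ a quasi-affine scheme.

Let $F(V)$ denote the frame bundle of a vector bundle $V$. Following Gross, $V$ is a *tensor generator* if those subsheaves of the bundles $P(V,V^\vee)$, $P\in\mathbb N[r,s]$, that become direct summands on $F(V)$ generate. It is *strong* if the bundles $P(V,V^\vee)$ themselves generate.

### Previous results

The best known result is the following theorem of Gross [Gro, Theorem A]. It extends the normal noetherian case, due to Totaro [Tot] and, in one direction, to Thomason [Tho].

**Theorem (Totaro–Gross).** *Let $X$ have affine stabilizers at closed points. Then $X$ has the resolution property if and only if it has a tensor generator, if and only if it is basic. A tensor generator with linearly reductive structure group is strong.*

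Three related results should be mentioned.

* Schäppi [Sch] and Tonini [Ton] prove Tannakian versions for fpqc stacks with affine or quasi-affine diagonal. Schäppi's recognition theorem also attaches to any noetherian stack with the resolution property an fpqc stack with affine diagonal and the same coherent sheaves. It does not show that this stack is algebraic.
* Over an algebraically closed field, every finite-dimensional representation of a simply connected semisimple group is a quotient of a tilting module [CEH, §3.3]. This gives strong generation for $B\mathrm{SL}_n$ over such a field.
* On a noetherian *scheme*, the powers of finitely many ideal sheaves generate, whether or not the resolution property holds [SV, Proposition 2.2].

### New results

We first remove the hypothesis on stabilizers. A group scheme $G$ of finite type over a field $k$ is *anti-affine* if $\Gamma(G,\mathcal O)=k$. Every $G$ has a largest anti-affine subgroup $G_{\rm ant}$. For a point $x$ of $X$ with stabilizer $G_x$, put
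$$a_X(x)=\dim (G_x)_{\rm ant}.$$
Thus $a_X(x)=0$ exactly when $G_x$ is affine.

Call $\pi\colon X\to Y$ an *anti-affine gerbe* if, fppf-locally on $Y$, it is the classifying stack of a smooth, finitely presented group algebraic space with anti-affine fibres.

**Theorem A.** *For a stack $X$, consider the following conditions.*

* **(R)** *$X$ has the resolution property.*
* **(T)** *There is a vector bundle whose tensor powers generate.*
* **(Q)** *There is an anti-affine gerbe $\pi\colon X\to Y$ with $Y$ basic.*

*Then:*

1. *(Q) ⇒ (T) ⇒ (R). Moreover, (Q) holds if and only if (R) holds and $a_X$ is locally constant.*
2. *Under (R), the function $a_X$ is constant along specializations. The three conditions are equivalent if $X$ is noetherian, or more generally has finitely many irreducible components. They are also equivalent if $a_X$ is constant on closed points.*
3. *If the inertia $I_X\to X$ is finitely presented, then (T) ⇔ (Q).*
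4. *Under (Q), the functor $\pi^*\colon\mathrm{QCoh}(Y)\to\mathrm{QCoh}(X)$ is an equivalence, and $\pi$ is initial among morphisms from $X$ to stacks with quasi-affine diagonal. A bundle $V$ is then a tensor generator if and only if $F(V)$ is an anti-affine gerbe over a quasi-affine scheme.*
5. *In general, neither (R) ⇒ (T) nor (T) ⇒ (Q) holds.*

The equivalences of Totaro–Gross are the case where $a_X$ vanishes on closed points. Totaro excluded non-affine stabilizers because the classifying stack of an elliptic curve has the resolution property for trivial reasons [Tot, §1]. Theorem A shows that every noetherian exception arises in this way.

In particular, **a connected noetherian stack with the resolution property is basic as soon as one point has affine stabilizer.** Indeed, $a_X$ then vanishes, and an anti-affine gerbe with trivial groups is an isomorphism.

Next we remove linear reductivity.

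**Theorem B.** *For a vector bundle $V$ on any stack $X$, the following are equivalent.*

1. *$V$ is a tensor generator.*
2. *The structure sheaf of $F(V)$ generates $\mathrm{QCoh}(F(V))$.*
3. *The bundles $V^{\otimes a}\otimes(\det V)^{-b}$, $a,b\ge0$, generate.*
4. *$V$ is a strong tensor generator.*

So (T) is equivalent to the existence of a tensor generator in Gross's sense: replace $V$ by $V\oplus(\det V)^{-1}$.

Finally we drop the resolution property itself. Write $D^m$ for the $m$-th divided power.

**Theorem C.**

1. *If $X$ has quasi-affine diagonal, there is a finitely presented sheaf $\mathcal G$ whose divided powers $D^m\mathcal G$ generate. If $X$ lies over $\mathbb Q$, its tensor powers generate. In any characteristic, every vector bundle surjecting onto $\mathcal G$ has quasi-affine frame bundle.*
2. *If $X$ is noetherian with affine stabilizers, and the tensor powers of some coherent sheaf generate, then $X$ has quasi-affine diagonal.*

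Part 1 applies to stacks for which the resolution property fails, such as non-torsion $\mathbb G_m$-gerbes over surfaces. I do not know whether tensor powers always suffice in part 1 outside characteristic zero.

## 2. Quoted results

Besides the Totaro–Gross theorem, we use the following facts.

**(F1)** Let $G$ be a group scheme of finite type over a field. Then $G_{\rm ant}$ is smooth and connected, and its formation commutes with field extension. The quotient $G/G_{\rm ant}$ is affine, so $G_{\rm ant}$ is the intersection of the kernels of all representations of $G$. See [DG, III.3.8] or [Bri, §3].

**(F2)** Every point $x$ of a stack has a residual gerbe $\mathscr G_x$. It is a gerbe over a field, and $\mathscr G_x\to X$ is a quasi-affine monomorphism [Ry1, Theorem B.2]. Hence, for $x\colon\operatorname{Spec}k\to X$, the morphism $BG_x=\mathscr G_x\otimes_{\kappa(x)}k\to X$ is quasi-affine.

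**(F3)** A stack with flat, finitely presented inertia is a gerbe over its sheaf of isomorphism classes, and this sheaf is an algebraic space [SP, Tags 06QJ, 06QD].

**(F4)** Let $T\to S$ be a smooth, finitely presented morphism of algebraic spaces with a section. The union $T^0$ of the connected components of the fibres that meet the section is open, and its formation commutes with base change. See [LMB, 6.8] and [Rom, Theorem 2.5.2]. By noetherian approximation, $T^0\to S$ is finitely presented.

**(F5)** If $f$ is quasi-affine, then $f^*f_*M\to M$ is always surjective, so $f^*$ preserves generating families. A stack with affine stabilizers whose structure sheaf generates is a quasi-affine scheme [Gro, Proposition 3.1].

**(F6)** A nilpotent thickening of a quasi-affine scheme is quasi-affine. If an inverse limit of quasi-compact, quasi-separated algebraic spaces with affine transition maps is quasi-affine, then so are all sufficiently late terms [Ry2, Corollary 8.2 and Theorem C].

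**(F7)** Every stack is an inverse limit, with affine transition maps, of stacks of finite presentation over $\mathbb Z$ [Ry3]. We need this only for the non-noetherian case of Theorem C(1).

We also use that $|X|$ is a spectral space, that generizations lift along flat morphisms, and that a quasi-coherent sheaf on a noetherian stack is the union of its coherent subsheaves.

## 3. Every tensor generator is strong

The use of Steinberg modules below is modelled on Haboush's proof of geometric reductivity [Hab].

**Proposition 3.1.** *Let $G=\mathrm{GL}_{n,\mathbb Z}$, with standard module $V$. Every $G$-module $M$ is a quotient of a direct sum of modules $W_{a,b}=V^{\otimes a}\otimes\det^{-b}$ with $a,b\ge0$.*

*Proof.* The case $n\le1$ is clear, so assume $n\ge 2$. We must show that the equivariant maps $W_{a,b}\to M$ are jointly surjective. Since $\operatorname{Hom}_G(W_{a,b},-)$ commutes with localization, we may work over $\mathbb Z_{(p)}$ for a prime $p$.

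Let $\mathrm{Fl}$ be the scheme of complete flags, with universal rank $i$ quotients $V\to Q_i$. Put
$$L=\bigotimes_{i=1}^{n-1}\det Q_i,\qquad \Sigma_m=\Gamma(\mathrm{Fl},L^m),\qquad E_m=\Sigma_m\otimes\Sigma_m\otimes{\det}^{-m(n-1)}.$$
The modules $\Sigma_m$ and $E_m$ are finite free.

*Step 1: if $m=p^r-1$, then $E_m^\vee$ is a quotient of some $W_{a,b}$.*

For such $m$, the Steinberg module $\Gamma(\mathrm{Fl}_{\mathbb F_p},L^m)$ is simple [Jan, II.3.18–3.19]. The composite
$$\bigotimes_{i=1}^{n-1}(\Lambda^iV)^{\otimes m}\longrightarrow\Sigma_m\longrightarrow\Sigma_m/p\Sigma_m\hookrightarrow\Gamma(\mathrm{Fl}_{\mathbb F_p},L^m)$$
is nonzero, because its image generates $L^m$. It is therefore surjective. So $\Sigma_m/p\Sigma_m$ is simple, and by Nakayama's lemma $\Sigma_m$ is a quotient of a tensor power of $V$.

Over $\mathbb Q$, both $\Sigma_m\otimes\det^{-m(n-1)}$ and $\Sigma_m^\vee$ are irreducible of highest weight $m(0,-1,\dots,1-n)$. Scale an isomorphism from the first to the second so that it is integral and nonzero modulo $p$. By simplicity it is injective modulo $p$, and hence an isomorphism. Thus $E_m\cong\Sigma_m\otimes\Sigma_m^\vee$ is self-dual, and Step 1 follows.

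*Step 2: $\mathcal O(G/T)=\varinjlim E_m$, where $T$ is the diagonal torus.*

The scheme $G/T$ is the open subscheme of $\mathrm{Fl}\times\mathrm{Fl}$ of transverse pairs of flags. This is the non-vanishing locus of the invariant section
$$\theta=\prod_{i=1}^{n-1}\det\bigl(V\to Q_i\oplus Q'_{n-i}\bigr)$$
of $(L\boxtimes L)\otimes\det^{-(n-1)}$. By the Künneth formula, the $m$-th power of this line bundle has global sections $E_m$. This proves Step 2, with transition maps given by multiplication by $\theta$.

*Step 3: conclusion.*

The module $M$ is the sum of its weight spaces, so it suffices to reach a weight vector $v\in M$. Choose $W=W_{a,b}$ with a monomial basis vector $w$ of the same weight as $v$. Let $w^*$ be the dual basis vector.

The element $z=w^*\otimes v$ is $T$-invariant. Its orbit map $g\mapsto gz$ is therefore an element of
$$\bigl(\mathcal O(G/T)\otimes W^\vee\otimes M\bigr)^G=\varinjlim_m\operatorname{Hom}_G(E_m^\vee\otimes W,M).$$
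Represent it by $\varphi\colon E_m^\vee\otimes W\to M$ with $m=p^r-1$. If $\eta\in E_m^\vee$ is evaluation at the base point of $G/T$, then $\varphi(\eta\otimes w)=v$. Now apply Step 1. ∎

**Proof of Theorem B.**

(1) ⇒ (2). The morphism $F(V)\to X$ is affine. So the given generating family pulls back to a generating family, which consists of direct summands of free sheaves.

(2) ⇒ (3). Let $c\colon X\to B\mathrm{GL}_n$ classify $V$, and let $M$ be quasi-coherent on $X$. By flat base change, the pullback of $c^*c_*M\to M$ to $F(V)$ is the evaluation map on global sections. This is surjective by (2). Apply Proposition 3.1 to $c_*M$.

(3) ⇒ (4) holds because $(\det V)^{-1}$ is a quotient of $(V^\vee)^{\otimes n}$. The implication (4) ⇒ (1) is trivial. ∎

## 4. Stacks with anti-affine stabilizers

The first lemma is a version, for non-constant families, of the rigidity lemma for anti-affine varieties (compare [Bri, §3.3]).

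**Lemma 4.1.** *Let $(B,\mathfrak m,k)$ be a local ring. Let $h\colon H\to\operatorname{Spec}B$ be a smooth, finitely presented algebraic space with connected fibres and a section $e$. Suppose that $\Gamma(H_k,\mathcal O)=k$. Then $e^*\colon\Gamma(H,h^*M)\to M$ is bijective for every $B$-module $M$.*

*Proof.* Descend $(H,e)$ to a smooth space with a section over a noetherian local subring dominated by $B$. By (F4) we may arrange that the fibres remain connected. The hypothesis on the closed fibre descends along the extension of residue fields. So we may assume that $B$ is noetherian.

The map $e^*$ is split surjective. Its kernel $K(M)$ is left exact in $M$, because $h$ is flat, and it commutes with filtered colimits. By dévissage it suffices to treat $M=B/\mathfrak p$ with $\mathfrak p$ prime. After base change, we may assume that $B$ is a domain and $M=B$.

Then $H$ is integral: it is reduced, and its generic fibre is dense, smooth and connected. Since $K(k)=0$, we have $K(B/\mathfrak m^j)=0$ for all $j$. So any $g\in K(B)$ lies in $\mathfrak m^j\mathcal O_H$ for all $j$. By Krull's intersection theorem, applied on an étale chart, $g$ vanishes near the closed fibre. As $H$ is integral, $g=0$. ∎

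**Lemma 4.2.** *Let $\pi\colon X\to Y$ be an anti-affine gerbe. Then $\pi^*$ is an equivalence on quasi-coherent sheaves and on vector bundles. Every morphism from $X$ to a stack with quasi-affine diagonal factors through $\pi$, uniquely up to unique isomorphism.*

*Proof.* The unit and counit of $(\pi^*,\pi_*)$ commute with flat base change. So for the first claim we may assume that $Y$ is affine and $X=BH$, with $h\colon H\to Y$ as in the definition.

A quasi-coherent sheaf on $BH$ is a module $M$ with an automorphism of $h^*M$ satisfying the cocycle condition. This automorphism is the identity along the unit section. By Lemma 4.1, applied at each point of $Y$, it is the identity. Thus $\pi^*$ is an equivalence. Local freeness descends along $\pi$, which gives the claim for vector bundles.

Now let $f\colon X\to X'$, where $X'$ has quasi-affine diagonal. Let $\xi\colon S\to X$ with $S$ affine, and let $H\to S$ be the pullback of the relative inertia $I_{X/Y}$. By Lemma 4.1, $\Gamma(H,\mathcal O)=\Gamma(S,\mathcal O)$. So the homomorphism from $H$ to the quasi-affine group $\operatorname{Aut}(f\xi)$ is trivial. Thus $f$ kills $I_{X/Y}$, and it descends uniquely along the gerbe $\pi$. ∎

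The next proposition is the geometric core of Theorem A. It has no flatness or reducedness hypothesis.

**Proposition 4.3.** *Let $Z$ be a stack all of whose stabilizers are anti-affine.*

1. *The inertia $I_Z\to Z$ is flat, and $a_Z$ is constant along specializations.*
2. *If $a_Z$ is locally constant, then $I_Z\to Z$ is smooth and finitely presented, and $Z$ is an anti-affine gerbe over a quasi-compact, quasi-separated algebraic space.*

*Proof.* Let $S=\operatorname{Spec}B\to Z$ be smooth of constant relative dimension $c$, and let $y\in S$. Put $R=S\times_ZS$, with projections $s,t$ and unit section $e$. Regard $R$ as a smooth, finitely presented $S$-space via $s$.

The pullback $I$ of $I_Z$ to $S$ is the closed subspace of $R$ cut out by the functions
$$\delta b=t^*b-s^*b\qquad(b\in B).$$
By (F1), the fibre $I_y$ is smooth, say of dimension $d$. So we can choose $b_1,\dots,b_{c-d}$ such that the differentials of the $\delta b_i$ on $R_y$ are independent at $e(y)$.

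Let $T\subset R$ be the locally closed subspace on which the $\delta b_i$ vanish and their differentials in $\Omega_{R/S}$ are independent. By the Jacobian criterion, $T\to S$ is smooth of relative dimension $d$. It is finitely presented. Choose an affine open neighbourhood $S'\subset e^{-1}(T)$ of $y$, and put $H=(T|_{S'})^0$, as in (F4).

Let $z\in S'$. The group $I_z$ acts on $R_z$ by precomposition. This action preserves $t$, and hence preserves every function $\delta b$. The differentials of the $\delta b_i$ are therefore independent along the whole orbit of $e(z)$, which is $I_z$. So $I_z\subset T_z$, and $I_z\subset H_z$ because $I_z$ is connected. Thus $I|_{S'}$ is a closed subspace of $H$.

We claim:
$$\text{if }z\in S'\text{ and }\dim I_z=d,\text{ then }I=H\text{ over }\operatorname{Spec}\mathcal O_{S,z}.\tag{$*$}$$
Indeed, $H_z$ is integral of dimension $d$, so $H_z=I_z$ and $\Gamma(H_z,\mathcal O)=\kappa(z)$. Every $\delta b$ vanishes along $e$. By Lemma 4.1, every $\delta b$ vanishes on $H\times_S\operatorname{Spec}\mathcal O_{S,z}$. This proves $(*)$.

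Taking $z=y$ shows that $I$ is flat over $y$ and has fibre dimension $d$ at every generization of $y$. Since $(S,y)$ was arbitrary, this proves (1).

If $a_Z$ is locally constant, shrink $S'$ so that $(*)$ applies at every point. Then $I|_{S'}=H$. So $I_Z\to Z$ is smooth and finitely presented. By (F3), $Z$ is an anti-affine gerbe over an algebraic space $U$, which is quasi-compact.

Finally, $Z\to Z\times_UZ$ is surjective and $Z\to Z\times Z$ is quasi-compact. Hence $Z\times_UZ\to Z\times Z$ is quasi-compact. By descent, $U$ is quasi-separated. ∎

## 5. Proof of Theorem A

The inertia of $X$ acts on every quasi-coherent sheaf. For a vector bundle $V$, let $N_V$ be the kernel of $I_X\to\mathrm{GL}(V)$. This is a closed subgroup of $I_X$, and its pullback to $F(V)$ is $I_{F(V)}$.

Let $V$ run through representatives of the isomorphism classes of vector bundles. Put
$$N=\bigcap_VN_V,$$
and let $F$ be the fibre product over $X$ of all the $F(V)$, as in [Gro, §5]. Then $F\to X$ is affine and faithfully flat, and $I_F=N\times_XF$.

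**Lemma 5.1.** *Assume (R). Then $N\to X$ is flat with fibres $N_x=(G_x)_{\rm ant}$, and $a_X$ is constant along specializations. If $a_X$ is locally constant, then $N=N_V$ for some $V$. Also, $N=N_V$ for every tensor generator $V$.*

*Proof.* By (R), $N$ acts trivially on every quasi-coherent sheaf. Let $j\colon BG_x\to X$ be the natural morphism. By (F2) and (F5), every representation $W$ of $G_x$ is a quotient of $j^*j_*W$. So $N_x$ acts trivially on $W$, and (F1) gives $N_x\subset(G_x)_{\rm ant}$. The reverse inclusion also follows from (F1).

Thus Proposition 4.3 applies to $F$, and $a_F$ is the pullback of $a_X$. Flatness of $N$ follows by descent. Constancy along specializations follows by lifting generizations to $F$.

If $a_X$ is locally constant, then $N\to X$ is finitely presented, again by Proposition 4.3 and descent. Since $I_X\to X$ is of finite type, the ideal of $N$ in $I_X$ is of finite type. This ideal is the union of the ideals of the $N_V$, and the union is filtered because $N_{V\oplus V'}=N_V\cap N_{V'}$. As $I_X$ is quasi-compact, $N=N_V$ for some $V$.

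If $V$ is a tensor generator, then $N_V$ acts trivially on all quasi-coherent sheaves, by Theorem B(3). So $N_V=N$. ∎

**Lemma 5.2.** *Assume (R), that $a_X$ is locally constant, and that $N=N_V$ with $V$ of rank $n$. Then $F(V)$ is an anti-affine gerbe over a quasi-compact, quasi-separated algebraic space $U$ with a $\mathrm{GL}_n$-action, and $X$ is an anti-affine gerbe over $[U/\mathrm{GL}_n]$.*

*Proof.* By Lemma 5.1, Proposition 4.3(2) applies to $F(V)$. It gives $U$ as the sheaf of isomorphism classes of $F(V)$. Change of frame defines an action of $\mathrm{GL}_n$ on $U$.

For $\xi\colon S\to X$, the map $F(\xi^*V)\to U$ is equivariant. This defines $X\to[U/\mathrm{GL}_n]$. Its base change to $U$ is $F(V)\to U$, so it is an anti-affine gerbe. ∎

**Proof of (1).** Assume (Q). There is a quasi-affine morphism $Y\to B\mathrm{GL}_n$. So $Y$ satisfies (T), by Proposition 3.1 and (F5). By Lemma 4.2, so does $X$. Clearly (T) implies (R).

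Under (Q), the fibre of $I_{X/Y}$ at $x$ is anti-affine and is the kernel of a homomorphism from $G_x$ to an affine group. It therefore equals $(G_x)_{\rm ant}$. Since $I_{X/Y}\to X$ is smooth, $a_X$ is locally constant.

Conversely, assume (R) and that $a_X$ is locally constant. Lemmas 5.1 and 5.2 give an anti-affine gerbe $X\to Y=[U/\mathrm{GL}_n]$ with $U$ an algebraic space. The stack $Y$ has affine stabilizers, and it has the resolution property by Lemma 4.2. By Totaro–Gross, $Y$ is basic.

**Proof of (2).** Assume (R). Constancy along specializations is part of Lemma 5.1. So $a_X$ is constant on each irreducible component, and it is locally constant if there are finitely many components. Every point specializes to a closed point, so $a_X$ is constant if it is constant on closed points. Now apply (1).

**Proof of (3).** Under (T), we have $N=N_V$ for a tensor generator $V$. If $I_X$ is finitely presented, so is $N_V$. By Lemma 5.1 it is flat with smooth fibres, hence smooth. Its fibre dimension $a_X$ is then locally constant, and (1) applies.

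**Proof of (4).** The assertions about $\pi$ are Lemma 4.2. If $V$ is a tensor generator, Lemmas 5.1 and 5.2 give an anti-affine gerbe $F(V)\to U$. By Theorem B and Lemma 4.2, $\mathcal O_U$ generates. So $U$ is quasi-affine by (F5). The converse follows from Lemma 4.2 and Theorem B.

**Proof of (5).** Let $E$ be a complex elliptic curve and $C=\operatorname{Pic}^0(E)\setminus\{0\}$. The Poincaré bundle $P$ defines an extension of group schemes over $C$,
$$1\to\mathbb G_m\to H\to E_C\to1,\qquad\text{with}\qquad \Gamma(H_c,\mathcal O)=\bigoplus_{m\in\mathbb Z}H^0(E_{\kappa(c)},P_c^m).$$
The generic fibre is anti-affine of dimension 2. The fibres at torsion points are neither affine nor anti-affine, so their anti-affine parts have dimension 1.

Choose distinct torsion points $t_1,t_2,\ldots\in C$. Let $A\subset\prod_i\mathbb C$ be the ring of sequences that agree, for almost all $i$, with $f(t_i)$ for some $f\in\mathbb C(C)$. Inverting the nonzero entries of a sequence preserves $A$, so $A$ is absolutely flat. Its spectrum consists of isolated points $y_i$ and their limit $y_\infty$. The natural map $\operatorname{Spec}A\to C$ sends $y_i$ to $t_i$ and $y_\infty$ to the generic point.

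Put $X=BH\times_C\operatorname{Spec}A$. It is affine over the noetherian stack $BH$, so its finitely presented sheaves generate. These are locally free, because $A$ is absolutely flat, and hence are direct summands of bundles of constant rank. Thus $X$ satisfies (R).

However, $a_X(y_i)=1$ and $a_X(y_\infty)=2$, so (Q) fails by (1). Since $I_X$ is finitely presented, (T) fails by (3).

Now form $F\to X$ as at the start of this section. Every vector bundle on $X$ becomes trivial on $F$. So $\mathcal O_F$ generates, and $F$ satisfies (T). The set $\{a_F=1\}$ surjects onto the infinite discrete set $\{y_i\}$, so it is not quasi-compact and hence not closed. Therefore $a_F$ is not locally constant, and $F$ fails (Q). ∎

## 6. Generators without the resolution property

Recall that maps $D^m\mathcal H\to M$ correspond to homogeneous polynomial laws $\mathcal H\to M$ of degree $m$. We write $h\mapsto h^{[m]}$ for the universal law. Divided powers commute with pullback and preserve surjections, finite presentation and freeness. Moreover,
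$$D^m(\mathcal H\oplus\mathcal H')=\bigoplus_{k+j=m}D^k\mathcal H\otimes D^j\mathcal H'.$$
Over $\mathbb Q$, the sheaf $D^m\mathcal H$ is a quotient of $\mathcal H^{\otimes m}$.

We begin with an étale version of the ideal sheaf construction of [SV].

**Lemma 6.1.** *Let $Z$ be a noetherian stack with quasi-affine diagonal, and let $w\colon W\to Z$ be étale with $W$ an affine scheme. There is a coherent sheaf $\mathcal H$ on $Z$ such that, for every quasi-coherent $M$, the maps $D^k\mathcal H\to M$, $k\ge1$, are jointly surjective over the image of $w$.*

*Proof.* By Zariski's main theorem [LMB, 16.5], $W$ is open in $\overline W=\operatorname{Spec}_Z\mathcal B$ for a coherent algebra $\mathcal B$. Let $\mathcal H\subset\mathcal B$ be an ideal defining $\overline W\setminus W$.

Regard $M'=\mathcal Hom(\mathcal B,M)$ as a sheaf on $\overline W$. Deligne's formula gives
$$\Gamma(W,M')=\varinjlim_k\operatorname{Hom}_{\mathcal B}(\mathcal H^k,M').$$
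Its sheaf version is smooth-local, so it holds on noetherian stacks. Since $W$ is affine, the $\mathcal B$-linear maps $\psi\colon\mathcal H^k\to M'$ are jointly surjective over $W$. Each $\psi$ gives a polynomial law $h\mapsto\psi(h^k)(1)$, and hence a map $\varphi_\psi\colon D^k\mathcal H\to M$.

The diagonal copy of $W$ is open and closed in $W\times_Z\overline W$. It corresponds to an idempotent $\varepsilon\in w^*\mathcal H$ with $\varepsilon\, w^*\mathcal B=\mathcal O_W$. The elements $\psi(\varepsilon)$ generate $\varepsilon\, w^*M'=M'|_W$, and evaluation at $1$ identifies this module with $w^*M$. Hence the elements $\varphi_\psi(\varepsilon^{[k]})=\psi(\varepsilon)(1)$ generate $w^*M$. ∎

### Proof of Theorem C(1)

*Reduction to the noetherian case.* Write $X=\varprojlim X_i$ as in (F7). Pull back an affine smooth atlas of one term to obtain atlases $S_i\to X_i$. The limit of the spaces $S_i\times_{X_i}S_i$ is quasi-affine. By (F6) and descent, some $X_i$ has quasi-affine diagonal. Since $X\to X_i$ is affine, it suffices by (F5) to treat $X_i$.

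*Construction.* Let $X$ be noetherian, and let $\alpha\colon S\to X$ be a smooth surjection from an affine scheme. Then $\alpha$ is quasi-affine and of finite type. So for a sufficiently large coherent subsheaf $\mathcal F\subset\alpha_*\mathcal O_S$, the induced map
$$\sigma\colon S\longrightarrow Z=\operatorname{Spec}_X\operatorname{Sym}\mathcal F$$
is a monomorphism. Let $q\colon Z\to X$ be the projection. The map $\sigma$ corresponds to a section $\lambda$ of $(\alpha^*\mathcal F)^\vee=\alpha^*(\mathcal F^\vee)$.

The stabilizers of $Z$ along $\sigma(S)$ are trivial. So $\sigma$ lands in the open Deligne–Mumford locus of $Z$. Choose an étale surjection from an affine scheme onto this locus, and let $\mathcal H$ be given by Lemma 6.1. Since $q$ is affine, there are a coherent sheaf $\mathcal H_0$ on $X$ and a surjection $q^*\mathcal H_0\to\mathcal H$. Put
$$\mathcal G=\mathcal H_0\oplus\mathcal F^\vee.$$

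*Generation.* Let $M$ be quasi-coherent on $X$. The maps $\varphi\colon q^*D^k\mathcal H_0\to q^*M$ are jointly surjective over the Deligne–Mumford locus. So the maps $\sigma^*\varphi$ are jointly surjective onto $\alpha^*M$.

By adjunction, each $\varphi$ is a finite sum of maps $D^k\mathcal H_0\to M\otimes\operatorname{Sym}^j\mathcal F$. Evaluation of polynomials gives a pairing
$$D^j(\mathcal F^\vee)\otimes\operatorname{Sym}^j\mathcal F\to\mathcal O_X,\qquad \mu^{[j]}\otimes f_1\cdots f_j\mapsto\prod_i\mu(f_i).$$
Contracting with it, we obtain maps on $X$,
$$\varphi_j\colon D^k\mathcal H_0\otimes D^j(\mathcal F^\vee)\to M,$$
which satisfy
$$(\sigma^*\varphi)(h)=\sum_j(\alpha^*\varphi_j)\bigl(h\otimes\lambda^{[j]}\bigr).$$
Hence the $\varphi_j$ are jointly surjective. Their sources are direct summands of the $D^m\mathcal G$, so the $D^m\mathcal G$ generate. Over $\mathbb Q$, the tensor powers of $\mathcal G$ therefore generate.

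Finally, for arbitrary $X$ as in the theorem, suppose that a vector bundle $V$ surjects onto $\mathcal G$. Then the $D^mV$ generate, and they become free on $F(V)$. By (F5), $F(V)$ is quasi-affine. ∎

### Proof of Theorem C(2)

Suppose that the tensor powers of the coherent sheaf $\mathcal G$ generate. Let $\alpha\colon S\to X$ be a smooth surjection from an affine scheme. Choose generators $\lambda_1,\dots,\lambda_r$ of $\operatorname{Hom}(\alpha^*\mathcal G,\mathcal O_S)$. They define an $X$-morphism
$$\sigma\colon S\to Z=\operatorname{Spec}_X\operatorname{Sym}(\mathcal G^{\oplus r}).$$

Fix $y\in S$, with local ring $(A,\mathfrak m,k)$, and let $G_y$ be the stabilizer of $\alpha(y)$. The stabilizer of $\sigma(y)$ is the subgroup $K\subset G_y$ that fixes the subspace
$$L=\langle\lambda_1(y),\dots,\lambda_r(y)\rangle\subset(\mathcal G\otimes k)^\vee$$
pointwise. We show that $K$ is trivial.

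Let $x_j\colon\operatorname{Spec}A/\mathfrak m^j\to X$ be the natural map. For $M$ quasi-coherent on $X$, call a functional $x_1^*M\to k$ *$j$-liftable* if it is the reduction of a linear map $x_j^*M\to A/\mathfrak m^j$.

*Step 1: for large $j$, every $j$-liftable functional on $\mathcal G$ lies in $L$.*

Choose a finite presentation of $\mathcal G\otimes A$, and let $\tau\colon A^a\to A^b$ be the transpose of its matrix. A map $x_j^*\mathcal G\to A/\mathfrak m^j$ is represented by some $v\in A^a$ with $\tau v\in\mathfrak m^jA^b$.

By the Artin–Rees lemma, $\operatorname{im}\tau\cap\mathfrak m^jA^b\subset\mathfrak m\operatorname{im}\tau$ for large $j$. So $v$ is congruent modulo $\mathfrak m$ to an element of $\ker\tau$, and $\ker\tau$ is generated by the $\lambda_i$. Fix such a $j$.

*Step 2: every $j$-liftable functional, on any $M$, is $K$-invariant.*

Let $\beta$ be a $j$-liftable functional on $\mathcal G^{\otimes m}$. Fixing all arguments but one gives a $j$-liftable functional on $\mathcal G$, which lies in $L$. Hence $\beta\in L^{\otimes m}$, and $\beta$ is $K$-invariant. An arbitrary $M$ is a quotient of a direct sum of tensor powers of $\mathcal G$, so the claim follows.

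*Step 3: $K$ is trivial.*

The group $G_y$ is affine, so $x_1\colon\operatorname{Spec}k\to BG_y\to X$ is quasi-affine by (F2). By (F6), $x_j$ is quasi-affine.

Put $M=x_{j*}\mathcal O$. The counit $x_j^*M\to A/\mathfrak m^j$ defines the composite
$$\operatorname{Spec}A/\mathfrak m^j\to\operatorname{Spec}_XM\to\operatorname{Spec}_X\operatorname{Sym}M.$$
This is an open immersion followed by a closed immersion, so it is a monomorphism. The reduction of the counit is therefore a $j$-liftable functional with trivial stabilizer in $G_y$. By Step 2, $K$ is trivial.

*Step 4: conclusion.*

Let $T\to Z$ be a morphism from an affine scheme. The map $S\times_ZT\to S\times T$ is of finite type. By Step 3, each of its geometric fibres is empty or a single reduced point. So it is a monomorphism, and it is quasi-affine by Zariski's main theorem.

Thus $\sigma$ is quasi-affine. Since $Z\to X$ is affine, $\alpha$ is quasi-affine. Hence $S\times_XS$ is a quasi-affine scheme, and by descent $X$ has quasi-affine diagonal. ∎
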